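\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp endpoint inequalities for variation operators in the inverse Gaussian setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42B25, 47D07.}

\begin{abstract}
We determine the behaviour at $p=1$ of the variation, oscillation and jump operators defined by the time derivatives of order $\alpha\ge0$ of the inverse Gaussian heat semigroup, symmetric or not. They are of weak type $(1,1)$ if and only if $\alpha\le1$, which settles a question left open by Almeida and Betancor. For $\alpha>1$ they satisfy an optimal $L(\log L)^{(\alpha-1)/2}$ inequality. The estimates hold with the critical exponent $2$, for the jumps when $\alpha=0$ and for the full variation when $\alpha>0$. For the Poisson semigroup we obtain weak type $(1,1)$ for every $\alpha$, again with the exponent $2$, and with constants independent of the dimension.
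\end{abstract}

\maketitle

\section{Introduction}

A variational inequality measures how much a family of operators can fluctuate before it converges. The subject goes back to L\'epingle (\cite{Le}) in probability and to Bourgain (\cite{Bou}) in ergodic theory. For symmetric diffusion semigroups the range $1<p<\infty$ is covered by general theorems (\cite{JR}, \cite{LeX} and \cite{MSZ}). This paper is concerned with the endpoint $p=1$ for the inverse Gaussian measure $d\gamma_{-1}=\pi^{n/2}e^{|x|^2}dx$ on $\R^n$.

We begin with the definitions. Let $F:(0,\infty)\to\mathbb C$. For $1\le\rho<\infty$ its $\rho$-variation is
$$V_\rho(F)=\sup_{0<s_1<\dots<s_k}\Big(\sum_{j=1}^{k-1}|F(s_{j+1})-F(s_j)|^\rho\Big)^{1/\rho}.$$
For $\delta>0$, $\Lambda(F,\delta)$ is the supremum of those $k$ for which there are $s_1<s_1'\le\dots\le s_k<s_k'$ with $|F(s_j')-F(s_j)|>\delta$ for all $j$. We put $J_\delta(F)=\delta\Lambda(F,\delta)^{1/2}$. Given a sequence $t_j\downarrow0$, the oscillation and the short variation are
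$$\mathcal O(F)=\Big(\sum_j\sup_{t_{j+1}\le s<t\le t_j}|F(t)-F(s)|^2\Big)^{1/2},\qquad S_V(F)=\Big(\sum_{k\in\mathbb Z}V_2(F|_{(2^{k-1},2^k]})^2\Big)^{1/2}.$$
We denote by $\mathscr V_0$ the collection formed by $V_\rho$ with $\rho>2$, $J_\delta$, $\mathcal O$ and $S_V$. For $\alpha>0$ we set $\mathscr V_\alpha=\mathscr V_0\cup\{V_2\}$. Every $\V\in\mathscr V_\alpha$ satisfies
\begin{equation}\label{sub}
\V\le V_2\le V_1,\qquad \V(F_1+\dots+F_k)\le k\sum_{i=1}^k\V'(F_i),
\end{equation}
where $\V'=J_{\delta/k}$ if $\V=J_\delta$, and $\V'=\V$ otherwise. For a family of operators $\{L_t\}_{t>0}$ we write $\V(\{L_t\})(f)(x)=\V(t\mapsto L_tf(x))$. The Weyl derivative is
$$D^\alpha F(t)=\frac{(-1)^m}{\Gamma(m-\alpha)}\int_0^\infty F^{(m)}(t+s)s^{m-\alpha-1}ds,\qquad m-1\le\alpha<m,$$
with the sign chosen so that $D^\alpha e^{-tz}=z^\alpha e^{-tz}$ for $z>0$.

Let $B$ be a real $n\times n$ matrix whose symmetric part $Q=(B+B^*)/2$ is positive definite. We consider
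$$\mathcal A_Bf=-\tfrac12e^{-|x|^2}\dv(e^{|x|^2}B\nabla f)=-\tfrac12\dv(Q\nabla f)-\langle B^*x,\nabla f\rangle$$
and its heat semigroup $T_t=e^{-t\mathcal A_B}$, whose kernel is given in \eqref{ker}. For $B=I$ we get the operator $\mathcal A=-\frac12\Delta-x\cdot\nabla$ of Salogni (\cite{Sa}). Up to a linear change of variables, a general $B$ gives the nonsymmetric setting of Bruno, Casarino, Ciatti and Sj\"ogren (\cite{BCCS}), who proved that $\sup_t|T_tf|$ is of weak type $(1,1)$.

Almeida and Betancor (\cite[Theorem 1.1]{AB}) studied $\mathcal O$, $S_V$, $V_\rho$ and $\delta\Lambda(\cdot,\delta)^{1/\rho}$ for $\rho>2$ and $B=I$. Besides $L^p$-boundedness, they obtained weak type $(1,1)$ for $\{t^\alpha D^\alpha T_t\}$ when $0\le\alpha\le1$, and for $\{t^\alpha D^\alpha e^{-t\sqrt{\mathcal A}}\}$ when $\alpha\ge0$, with constants that depend on $n$. For the heat semigroup and $\alpha>1$ the problem was left open (\cite[Remark 2.1]{AB}). Our first two theorems solve it.

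\begin{thm}\label{A}
Let $\alpha\ge0$, $a=\frac12\max\{\alpha-1,0\}$ and $\V\in\mathscr V_\alpha$. For every $f\in L^1(\R^n,\gamma_{-1})$ and $\lambda>0$,
\begin{equation}\label{main}
\gamma_{-1}\big\{\V(\{t^\alpha D^\alpha T_t\})(f)>\lambda\big\}\le C\int_{\R^n}\frac{|f(y)|}{\lambda}\min\Big\{\log\Big(e+\frac{|f(y)|}\lambda\Big),\,1+|y|^2\Big\}^{a}d\gamma_{-1}(y).
\end{equation}
The constant depends only on $n$, $B$, $\alpha$ and, when $\V=V_\rho$, on $\rho$.
\end{thm}

Thus for $0<\alpha\le1$ the $2$-variation, which dominates all four operators of \cite{AB}, is of weak type $(1,1)$. For $\alpha>1$ it satisfies an $L(\log L)^{(\alpha-1)/2}$ inequality, and it maps $L^1((1+|y|)^{\alpha-1}\gamma_{-1})$ into $L^{1,\infty}(\gamma_{-1})$. Since $t^\alpha D^\alpha T_tf(x)\to0$ as $t\to\infty$, \eqref{main} also holds for the maximal operator, so the case $\alpha=0$ contains the weak type theorem of \cite{BCCS}. Neither the right-hand side of \eqref{main} nor the exponent $2$ can be improved.

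\begin{thm}\label{B}
\textup{(a)} Let $\alpha>1$, and let $\V\in\mathscr V_\alpha$ or $\V=\delta\Lambda(\cdot,\delta)^{1/\rho}$. Suppose that $\Theta:[0,\infty)^2\to[0,\infty)$ is nondecreasing in each variable and that
$$\gamma_{-1}\big\{\V(\{t^\alpha D^\alpha T_t\})(f)>\lambda\big\}\le\int_{\R^n}\frac{|f(y)|}\lambda\,\Theta\Big(|y|,\frac{|f(y)|}\lambda\Big)d\gamma_{-1}(y),\qquad\lambda>0,$$
whenever $f$ is a multiple of the characteristic function of a ball. Then $\Theta(r,s)\ge c\min\{\log s,r^2\}^{(\alpha-1)/2}$ for all large $r$ and $s$. In particular, $\V(\{t^\alpha D^\alpha T_t\})$ is not even of restricted weak type $(1,1)$.

\textup{(b)} Let $B=I$, $\alpha\ge0$ and $1\le\rho<2$. Then \eqref{main} fails for $V_\rho$ and for $\delta\Lambda(\cdot,\delta)^{1/\rho}$.
\end{thm}

The closest precedent is due to Li and Sj\"ogren (\cite[Theorem 3]{LS}). They found the same logarithmic exponent for the maximal functions of integer order time derivatives, for the Laplacian with constant drift. A threshold of the same kind for the Riesz transforms of $\mathcal A$ was found by Bruno and Sj\"ogren (\cite{BrSj}). In the Gaussian setting the case $\alpha=0$ was settled by Casarino, Ciatti and Sj\"ogren (\cite{CCS1}, \cite{CCS2} and \cite{CCS3}). They show that the $2$-variation of the Ornstein--Uhlenbeck semigroup itself is unbounded, which is why we leave $V_2$ out of $\mathscr V_0$.

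The global estimates in \cite{BCCS} and \cite{LS} use the geometric method of forbidden zones. We argue differently. We dominate the global kernels by the Green function of a diffusion with a slightly larger variance, and we get the weak type of the resulting operator from an energy inequality (Proposition \ref{green}).

For the Poisson semigroup we also remove the dependence on the dimension. This needs no kernel estimates. Symmetric diffusion semigroups are understood as in \cite{St}, and on an abstract space we let $t$ run over the positive rationals. This makes no difference when the orbits are continuous.

\begin{thm}\label{C}
Let $\{e^{-tL}\}_{t>0}$ be a symmetric diffusion semigroup on a $\sigma$-finite space $(X,\mu)$. Let $0<\theta<1$, $\alpha\ge0$ and $\V\in\mathscr V_\alpha$. Then
$$\mu\big\{\V(\{(tL^\theta)^\alpha e^{-tL^\theta}\})(f)>\lambda\big\}\le\frac C\lambda\|f\|_{L^1(\mu)},\qquad f\in L^1(\mu),\ \lambda>0,$$
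where $C$ depends only on $\theta$, $\alpha$ and, when $\V=V_\rho$, on $\rho$. In particular, $\V(\{t^\alpha D^\alpha e^{-t\sqrt{\mathcal A}}\})$ is bounded from $L^1(\R^n,\gamma_{-1})$ into $L^{1,\infty}(\R^n,\gamma_{-1})$ uniformly in $n$.
\end{thm}

A universal weak type bound for the first order Poisson $g$-function on complete manifolds was recently obtained by Li, Li and Li (\cite{LLL}). Our proof of Theorem \ref{C} is based on the obstacle decomposition that Ouyang, Spector and Stockdale (\cite{OSS}) used for the Riesz transform.

We do not dwell on $1<p<\infty$. For symmetric diffusion semigroups and $\alpha>0$, the $L^p$-boundedness of the $2$-variation follows at once from Lemma \ref{real}(i) below and the Littlewood--Paley--Stein inequalities (\cite{St}).

Theorems \ref{A} and \ref{B} are proved in Section 2, and Theorem \ref{C} in Section 3. The values of the positive constants $c$ and $C$ may differ from line to line.

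\section{Proof of Theorems \ref{A} and \ref{B}}

\subsection{Some auxiliary results}
Let $\mathscr K$ be the class of smooth functions $k$ on $(0,\infty)$ such that $k^{(j)}(t)=O(t^{-j-1/2})$ as $t\to\infty$, for every $j\ge0$. For these functions any integer $m>\beta$ can be used in the definition of $D^\beta k$, and $(D^\beta k)'=-D^{\beta+1}k$. We write
$$I_\beta(k)=\int_0^\infty t^{\beta-1}|D^\beta k(t)|\,dt,\qquad\beta>0.$$
The first part of the next lemma is a classical embedding (see \cite{BP}).

\begin{lem}\label{real}
\textup{(i)} If $F$ is locally absolutely continuous, then $V_2(F)^2\le8\int_0^\infty(|F(t)|^2+|tF'(t)|^2)\frac{dt}t$.

\textup{(ii)} Let $k\in\mathscr K$ and $M\ge1$. If $I_m(k)\le M^{m-2}K$ for all integers $2\le m\le\alpha+2$, then $V_1(t^\alpha D^\alpha k)\le C_\alpha M^{2a}K$.
\end{lem}

\begin{proof}
(i) Put $g(u)=F(e^u)$. If $0<v-u\le1$, then $|g(v)-g(u)|^2\le\int_u^v|g'|^2$. If $v-u>1$, then $\sup_{[u,v]}|g|^2\le\int_u^v(|g|^2+2|gg'|)$. In both cases $|g(v)-g(u)|^2\le8\int_u^v(|g|^2+|g'|^2)$, and we sum over a partition.

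(ii) We have $V_1(t^\alpha D^\alpha k)\le\alpha I_\alpha(k)+I_{\alpha+1}(k)$, the first term being absent if $\alpha=0$. So it suffices to show that $I_\beta(k)\le CM^{(\beta-2)_+}K$ for $0<\beta\le\alpha+1$. For $\beta\le2$, Fubini's theorem gives $I_\beta(k)\le\Gamma(\beta)I_2(k)$. Larger integers are covered by the hypothesis. Let $\beta=m+\vartheta$, with $m\ge2$ an integer and $0<\vartheta<1$. We split the integral defining $D^\beta k(t)$ at $s=t/M$ and integrate by parts in the unbounded piece. With $s=tu$ we get
$$t^\vartheta|D^\beta k(t)|\le C\Big(t\int_0^{1/M}|k^{(m+1)}(t+tu)|\frac{du}{u^\vartheta}+M^\vartheta|k^{(m)}(t+t/M)|+\int_{1/M}^\infty|k^{(m)}(t+tu)|\frac{du}{u^{1+\vartheta}}\Big).$$
Multiplying by $t^{m-1}$ and integrating, we obtain $I_\beta(k)\le C(M^{\vartheta-1}I_{m+1}(k)+M^\vartheta I_m(k))\le CM^{\beta-2}K$.
\end{proof}

We now turn to the heat kernel. Let $b>0$ be the least eigenvalue of $Q$. For $t>0$ and $x,y\in\R^n$ we put $\tau=\min\{t,1\}$, $E=e^{-tB}$ and
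$$Y=|(I-E^*E)^{-1/2}(E^*y-x)|,\qquad Z=|(I-EE^*)^{-1/2}(Ex-y)|,\qquad d_t=\frac{\pi^{-n/2}e^{-t\tr B}}{\det(I-EE^*)^{1/2}}.$$
The singular values of $E$ lie in $[e^{-\|B\|t},e^{-bt}]$. Hence the common spectrum of $I-E^*E$ and $I-EE^*$ lies in $[c\tau,\min\{C\tau,1\}]$. Expanding the squares and using $E^*(I-EE^*)^{-1}=(I-E^*E)^{-1}E^*$, we find that
\begin{equation}\label{YZ}
Y^2=Z^2+|x|^2-|y|^2.
\end{equation}
By Kolmogorov's formula, the kernel of $T_t$ with respect to $dy$ is the Gaussian density with mean $e^{tB^*}x$ and covariance $\frac12(e^{tB^*}e^{tB}-I)$. That is,
\begin{equation}\label{ker}
T_t(x,y)=d_te^{-Y^2}=e^{|y|^2-|x|^2}p_t(x,y),\qquad\text{where }p_t(x,y)=d_te^{-Z^2}.
\end{equation}
We define
$$\ell=(|x|^2-|y|^2)_+,\qquad M=M(x,y)=\min\{1+\ell,1+|y|^2\}^{1/2}.$$
The identity $(I-EE^*)y=(y-Ex)+E(x-E^*y)$ and its analogue for $x$ give the first of the following inequalities. The second one follows from it because $Y\le Z+\sqrt\ell$, and the third one holds because $|Ex-y|\le Z$:
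\begin{equation}\label{geo}
\sqrt\tau(|x|+|y|)\le C(Y+Z),\qquad1+\sqrt\tau|y|\le CM(1+Z),\qquad|y|\le e^{-bt}|x|+Z.
\end{equation}

To estimate time derivatives, put $H=(1+\sqrt\tau|y|)/\tau$ and $\xi=Ex-y$. Since $\partial_t^j\xi=(-B)^j(\xi+y)$ for $j\ge1$, we have $|\partial_t^j\xi|\le C\sqrt\tau(1+Z)H^j$ for $j\ge0$. Also $\|\partial_t^j(I-EE^*)^{-1}\|\le C\tau^{-1-j}$ for $j\ge0$, and $|\partial_t^j\log d_t|\le C\tau^{-j}$ for $j\ge1$. Leibniz's rule gives $|\partial_t^j\log p_t|\le C(1+Z)^2H^j$ for $j\ge1$. Therefore
\begin{equation}\label{der}
|\partial_t^mp_t(x,y)|\le C\tau^{-m}(1+\sqrt\tau|y|)^m(1+Z)^{2m}p_t(x,y),\qquad m\ge0.
\end{equation}
For fixed $x$ and $t$ bounded away from $0$, the right-hand side is $O(e^{-t\tr B})$ uniformly in $y$. So $t\mapsto p_t(x,y)$ belongs to $\mathscr K$, and $D^\alpha T_tf(x)$ can be computed under the integral sign for every $f\in L^1(\R^n,\gamma_{-1})$.

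We now fix
$$\kappa=1+\frac b{4\|B\|}\in\Big(1,\frac54\Big],\qquad w(x)=\frac\kappa{\kappa-1}+|x|^2\ge5,$$
and we define
$$q_t(x,y)=\kappa^{-n/2}d_te^{-Z^2/\kappa},\qquad G(x,y)=\int_0^\infty q_t(x,y)\,dt.$$
Note that $(1+Z)^jp_t\le C_jq_t$ for every $j$. The following proposition is the key to Theorem \ref{A}. Its proof adapts the truncation method for elliptic equations with $L^1$ data (see \cite{BG}).

\begin{prop}\label{green}
For $0\le h\in L^1(\R^n,dx)$ let $\mathcal Gh(x)=w(x)e^{-|x|^2}\int G(x,y)h(y)\,dy$. Then
$$\gamma_{-1}\{\mathcal Gh>\lambda\}\le\frac C\lambda\int_{\R^n}h\,dx,\qquad\lambda>0.$$
\end{prop}

\begin{proof}
By Fatou's lemma we may assume that $0\le h\in C_c^\infty(\R^n)$. As a function of $x$, $q_t$ is the Gaussian density with mean $e^{tB}y$ and covariance $\frac\kappa2(e^{tB}e^{tB^*}-I)$. It therefore solves the Fokker--Planck equation $\partial_tq=\dv\big(B(\frac\kappa2\nabla q-qx)\big)$. Moreover $\int q_t(x,y)h(y)dy=e^{-t\tr B}(h*g_t)(Ex)$ for a probability density $g_t$. Hence $U=\int G(\cdot,y)h(y)dy$ is smooth and bounded, with bounded derivatives, and
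\begin{equation}\label{FP}
-\dv\big(B(\tfrac\kappa2\nabla U-Ux)\big)=h.
\end{equation}
Put $\omega=e^{|x|^2}/w$, so that $U=\omega\,\mathcal Gh$, and let $\phi=\min\{\mathcal Gh,\lambda\}$. The function $\phi$ is Lipschitz, and $\phi$ and $\nabla\phi$ are $O((1+|x|)^3e^{-|x|^2})$. This justifies the integrations by parts below. We write $\|\cdot\|_\omega$ for the norm of $L^2(\omega\,dx)$.

We have $\nabla\omega=2(1-1/w)\omega x$, so $\dv(\omega x)\ge(1+\frac32|x|^2)\omega$. Multiplying by $\phi^2$ and integrating, we get the Hardy inequality $\|\phi\|_\omega^2+\frac32\|\phi x\|_\omega^2\le2\|\phi x\|_\omega\|\nabla\phi\|_\omega$. It implies
\begin{equation}\label{hardy}
\|\phi x\|_\omega\le\tfrac43\|\nabla\phi\|_\omega,\qquad\int\phi^2e^{|x|^2}dx=\int\phi^2w\,\omega\,dx\le C\|\nabla\phi\|_\omega^2.
\end{equation}
Next we test \eqref{FP} with $\phi$. On the open set $\{\mathcal Gh<\lambda\}$ we have $U=\omega\phi$, and $\nabla\phi=0$ almost everywhere outside it. Thus
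$$\int h\phi\,dx=\int\Big[\frac\kappa2\langle B\nabla\phi,\nabla\phi\rangle+\Big(\kappa-1-\frac\kappa w\Big)\phi\,\langle Bx,\nabla\phi\rangle\Big]\omega\,dx.$$
Since $0\le\kappa-1-\kappa/w\le b/(4\|B\|)$, it follows from \eqref{hardy} that
$$\lambda\int h\,dx\ge\frac b2\|\nabla\phi\|_\omega^2-\frac b4\|\phi x\|_\omega\|\nabla\phi\|_\omega\ge\frac b6\|\nabla\phi\|_\omega^2\ge c\int\phi^2d\gamma_{-1}\ge c\lambda^2\gamma_{-1}\{\mathcal Gh>\lambda\}.\qedhere$$
\end{proof}

\begin{lem}\label{glob}
If $|x-y|\ge1/(2+2|y|)$, then $V_1(t^\alpha D^\alpha p_t(x,y))\le CM^{2a}w(x)G(x,y)$.
\end{lem}

\begin{proof}
By Lemma \ref{real}(ii) it is enough to prove that $I_m(p_\cdot(x,y))\le C_mM^{m-2}w(x)G(x,y)$ for every integer $m\ge2$. From \eqref{der} and \eqref{geo},
$$t^{m-1}|\partial_t^mp_t|\le CM^{m-2}(t/\tau)^{m-1}(\tau^{-1}+|y|^2)(1+Z)^{3m}p_t.$$

Let $t\le1$. We claim that $t^{-1}\le C(1+|y|)^2(1+Z)^2$. This is clear if $\sqrt t|y|\ge1$. Otherwise we write $x-y=E^{-1}(Ex-y)+(E^{-1}-I)y$, and the claim follows from
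$$\frac1{2+2|y|}\le|x-y|\le C(\sqrt tZ+t|y|)\le C\sqrt t(1+Z).$$
By \eqref{geo} we then have $\tau^{-1}+|y|^2\le Cw(x)(1+Z)^4$. Hence $t^{m-1}|\partial_t^mp_t|\le CM^{m-2}w(x)q_t$.

Let $t\ge1$. By \eqref{geo}, $t^{m-1}(1+|y|^2)\le C(t^{m-1}+|x|^2)(1+Z)^2$. The term $|x|^2$ again contributes at most $CM^{m-2}w(x)q_t$. So does the term $t^{m-1}$ as long as $t\le t_x:=C_0\log(e+|x|)$. We take $C_0\ge1$ so large that $|Ex|\le1$ and $\|(I-EE^*)^{-1}\|\le\kappa^{1/3}$ for $t\ge t_x$. For these $t$ we have $|y|-1\le Z\le\kappa^{1/6}(|y|+1)$, and so
$$(1+Z)^{3m+2}p_t\le Ce^{-t\tr B}e^{-|y|^2/\sqrt\kappa}\le Cq_t.$$
The remaining term is therefore controlled by
$$\int_{t_x}^\infty t^{m-1}(1+Z)^{3m+2}p_t\,dt\le Ct_x^{m-1}\int_{t_x}^\infty e^{-t\tr B}e^{-|y|^2/\sqrt\kappa}dt\le Cw(x)G(x,y).\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{A}}
As in \cite{Sa} and \cite{AB}, we separate a local part and compare it with a Euclidean operator. Let $W_t(x-y)$ be the kernel of $W_t=e^{-tL_0}$, where $L_0=-\frac12\dv(Q\nabla)$.

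Take a maximal family of balls $\mathbb B_j$, with centres $x_j$ and radii $r_j=1/(1+|x_j|)$, such that the balls $\frac14\mathbb B_j$ are disjoint. The $\mathbb B_j$ cover $\R^n$, the $2\mathbb B_j$ have bounded overlap, and $e^{|x|^2}\sim e^{|x_j|^2}$ on $2\mathbb B_j$. Write $f=\sum_jf_j$, where $f_j$ is the restriction of $f$ to $\mathbb B_j\setminus\bigcup_{i<j}\mathbb B_i$. Then
\begin{equation}\label{split}
T_tf=\sum_j\chi_{2\mathbb B_j}W_tf_j+\sum_j\chi_{2\mathbb B_j}(T_t-W_t)f_j+\sum_j\chi_{(2\mathbb B_j)^c}T_tf_j.
\end{equation}
We apply $t^\alpha D^\alpha$. By \eqref{sub} the three sums can be treated separately, and for the last two we may use $V_1$.

\smallskip
{\bf (a)} \emph{The Euclidean term.} We claim that $\V(\{t^\alpha D^\alpha W_t\})$ is of weak type $(1,1)$ for Lebesgue measure, uniformly in $\delta$ and $\{t_j\}$. Suppose that $\int\psi=0$ and that, for some $\epsilon>0$, $|\nabla^i\psi(x)|\le C(1+|x|)^{-n-i-\epsilon}$ for $i=0,1,2$. Put $\psi_t(x)=t^{-n/2}\psi(x/\sqrt t)$. By vector valued Calder\'on--Zygmund theory (\cite{BCP}), the square function $(\int_0^\infty|\psi_t*f|^2dt/t)^{1/2}$ is of weak type $(1,1)$. The same holds with $t\partial_t\psi_t=-\frac12(\dv(\psi x))_t$ in place of $\psi_t$. By Lemma \ref{real}(i), $f\mapsto V_2(\psi_t*f)$ is of weak type $(1,1)$.

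If $\alpha>0$, the kernel of $t^\alpha D^\alpha W_t$ has this form with $\epsilon=2\alpha$, because $\partial_t^mW_t$ has mean zero for $m\ge1$ and $|\nabla^i\partial_t^mW_t(x)|\le Ct^{-m-(n+i)/2}e^{-c|x|^2/t}$. If $\alpha=0$, the kernel of $W_t-e^{-\sqrt{tL_0}}$ has this form with $\epsilon=1$. The family $\{e^{-\sqrt{tL_0}}\}$ is covered by Theorem \ref{C}, whose proof uses nothing from this section except Lemma \ref{real}(i). Indeed, the change of parameter $t\mapsto\sqrt t$ only replaces $\{t_j\}$ by $\{\sqrt{t_j}\}$, and it does not increase $S_V$. This proves the claim.

By \eqref{sub} and the bounded overlap, the level set for the first sum has measure at most
$$\frac C\lambda\sum_je^{|x_j|^2}\|f_j\|_{L^1(dx)}\le\frac C\lambda\|f\|_{L^1(\gamma_{-1})}.$$

{\bf (b)} \emph{The local difference.} Let $y\in\mathbb B_j$, $x\in2\mathbb B_j$, $r=r_j$, $m\ge2$ and $k(t)=T_t(x,y)-W_t(x-y)$. Here $|x-y|\le3r$, $|y|\le1/r$ and $||x|^2-|y|^2|\le C$, so that $M\le C$. By \eqref{geo} and \eqref{der},
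\begin{equation}\label{large}
t^m|k^{(m)}(t)|\le Ct^{-n/2},\qquad t>0.
\end{equation}
Let now $t\le\epsilon_0r^2$, with $\epsilon_0=\epsilon_0(B)$ small. Both kernels extend holomorphically to the disc $|\zeta-t|\le t/2$, where $\operatorname{Re}(1/\zeta)\ge c/t$. On that disc
$$(I-e^{-\zeta B^*}e^{-\zeta B})^{-1}=(2\zeta Q)^{-1}+O(1),\qquad e^{-\zeta B^*}y-x=y-x+O(t/r),$$
and $d_\zeta=(2\pi\zeta)^{-n/2}(\det Q)^{-1/2}(1+O(t))$. Hence $T_\zeta(x,y)=W_\zeta(x-y)e^{\mathcal E}$, where $|\mathcal E|\le C(|x-y|/r+t/r^2)\le C$. Cauchy's estimates give
\begin{equation}\label{small}
t^m|k^{(m)}(t)|\le C\frac{\sqrt t}r\,t^{-n/2}e^{-c|x-y|^2/t},\qquad t\le\epsilon_0r^2.
\end{equation}
From \eqref{large} and \eqref{small} we deduce that
$$\int_{2\mathbb B_j}I_m(k)\,dx\le C\int_0^{\epsilon_0r^2}\frac{dt}{r\sqrt t}+Cr^n\int_{\epsilon_0r^2}^\infty\frac{dt}{t^{1+n/2}}\le C.$$
Lemma \ref{real}(ii), with $M=1$, now shows that $\int_{2\mathbb B_j}V_1(t^\alpha D^\alpha k)\,dx\le C$, uniformly in $j$ and $y\in\mathbb B_j$. So the $1$-variation corresponding to the second sum in \eqref{split} has $L^1(\gamma_{-1})$ norm at most $C\|f\|_{L^1(\gamma_{-1})}$.

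\smallskip
{\bf (c)} \emph{The global term.} If $y\in\mathbb B_j$ and $x\notin2\mathbb B_j$, then $|x-y|\ge r_j\ge1/(2+2|y|)$. By \eqref{ker} and Lemma \ref{glob}, the $1$-variation corresponding to the third sum is at most a constant times
$$\mathcal Mf(x)=w(x)\int_{\R^n}e^{|y|^2-|x|^2}G(x,y)M(x,y)^{2a}|f(y)|\,dy.$$
Put $\Phi(y,s)=s\min\{\log(e+s),1+|y|^2\}^a$. Since $\mathcal M$ is homogeneous and $\Phi(y,2s)\le C\Phi(y,s)$, it suffices to prove
\begin{equation}\label{goal}
\gamma_{-1}\{\mathcal Mf>1\}\le C\int\Phi(y,|f(y)|)\,d\gamma_{-1}(y).
\end{equation}
We use a Young type inequality, as Li and Sj\"ogren do in \cite[Section 3]{LS}. Let $\eta=1-1/\kappa$ and $0<\epsilon<1$. Then
\begin{equation}\label{young}
M^{2a}s\le C_\epsilon\Phi(y,s)+C\epsilon\,e^{\eta\ell}\chi_{\{|y|\le|x|\}},\qquad s\ge0,
\end{equation}
with $C$ independent of $\epsilon$. Indeed, if $|y|>|x|$, then $M=1$. If $s>\epsilon e^{\eta\ell/2}$, then $1+\ell\le C_\epsilon\log(e+s)$. In the remaining case $M^{2a}s\le\epsilon(1+\ell)^ae^{\eta\ell/2}$.

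Suppose that $|y|\le|x|$. By \eqref{YZ}, $e^{-\ell}e^{\eta\ell}q_t=\kappa^{-n/2}d_te^{-Y^2/\kappa}$ and $Z\le Y$. So \eqref{geo} gives $Y^2\ge c\tau|x|^2$. Since $\int d_te^{-Y^2/2\kappa}dy$ is a constant, we obtain
$$\int_{|y|\le|x|}e^{-\ell}e^{\eta\ell}G(x,y)\,dy\le C\int_0^1e^{-ct|x|^2}dt+C|x|^ne^{-c|x|^2}\int_1^\infty e^{-t\tr B}dt\le\frac C{w(x)}.$$
Thus, for $\epsilon$ small enough, \eqref{young} yields $\mathcal Mf\le C_\epsilon\mathcal Gh+\frac12$, where $h(y)=\Phi(y,|f(y)|)e^{|y|^2}$. Proposition \ref{green} gives \eqref{goal}.

Since $s\le\Phi(y,s)$, steps {\bf (a)}, {\bf (b)} and {\bf (c)} prove \eqref{main}.\qed

\subsection{Proof of Theorem \ref{B}}
{\bf (a)} We test on functions close to a point mass far from the origin (compare \cite{BrSj} and \cite{LS}). Fix $t_*>0$ in the interior of a dyadic interval $(2^{k-1},2^k]$ and, if $\V=\mathcal O$, also of some $[t_{j+1},t_j]$. For $R\ge1$, $|\xi|\le1$ and $|y-Re_1|\le1/R$ we put
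$$x=e^{t_*B}(Re_1+\xi),\qquad k_R(s)=p_{t_*+s/R}(x,y),\quad s\ge0.$$
At time $t=t_*+s/R$ we have $Ex-y=e^{-sB/R}(Re_1+\xi)-y$, which tends to $\xi-sBe_1$ as $R\to\infty$. So $k_R$ converges, together with its derivatives, to
$$g_\xi(s)=d_{t_*}\exp\big(-|(I-e^{-t_*B}e^{-t_*B^*})^{-1/2}(\xi-sBe_1)|^2\big).$$
The convergence is uniform in $\xi$, $y$ and bounded $s$. Also $Z\ge|Ex-y|\ge R(1-e^{-bs/R})-2$, and \eqref{der} gives
$$|k_R^{(m)}(s)|\le Ce^{-s\tr B/R}e^{-c\min\{s,R\}^2}\le C(1+s)^{-2}.$$
By dominated convergence, for every $s>0$ and uniformly in $\xi$ and $y$,
$$\lim_{R\to\infty}R^{-\alpha}\,t^\alpha D^\alpha p_t(x,y)\big|_{t=t_*+s/R}=t_*^\alpha D^\alpha g_\xi(s).$$
The function $g_0$ is a Gaussian, so $(-1)^mg_0^{(m)}(s)>0$ for large $s$. Hence $D^\alpha g_0$ is positive for large $s$ and tends to $0$. We choose $s_1,s_2>0$ with $D^\alpha g_0(s_1)>D^\alpha g_0(s_2)$.

Let $x_R=Re^{t_*B}e_1$. Then $|x_R|=\nu R$ with $\nu\ge e^{bt_*}>1$. By continuity in $\xi$ there is $\epsilon>0$ such that, for large $R$,
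\begin{equation}\label{incr}
t^\alpha D^\alpha p_t(x,y)\big|_{t=t_*+s_1/R}-t^\alpha D^\alpha p_t(x,y)\big|_{t=t_*+s_2/R}\ge cR^\alpha
\end{equation}
whenever $|x-x_R|<\epsilon$ and $y\in\mathbb B:=\{|y-Re_1|<1/R\}$. The set
$$\Omega=\{x:\ |x-x_R|<\epsilon,\ \nu R-1/R<|x|<\nu R\}$$
satisfies $\gamma_{-1}(\Omega)\ge ce^{\nu^2R^2}/R$.

Take $\lambda=\delta/2$ for the jump operators and $\lambda=1$ otherwise, and let $f=\lambda\sigma\chi_{\mathbb B}$. By \eqref{ker} and \eqref{incr}, for $x\in\Omega$ the values of $t^\alpha D^\alpha T_tf(x)$ at our two times differ by at least $c_0\lambda\sigma R^\alpha e^{-\nu^2R^2}\gamma_{-1}(\mathbb B)$. We choose $\sigma$ so that this quantity equals $3\lambda$. Then $\log\sigma=(\nu^2-1)R^2+O(\log R)$. By the choice of $t_*$, we have $\V(\{t^\alpha D^\alpha T_t\})(f)>\lambda$ on $\Omega$ when $R$ is large. The hypothesis gives
$$cR^{\alpha-1}\sigma\gamma_{-1}(\mathbb B)\le\gamma_{-1}(\Omega)\le\sigma\gamma_{-1}(\mathbb B)\,\Theta(2R,e^{\nu^2R^2}).$$
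Given large $r$ and $s$, we conclude by taking $R=\min\{r/2,\sqrt{\log s}/\nu\}$.

\smallskip
{\bf (b)} On $L^2(\gamma_{-1})$ we have $t^\alpha D^\alpha T_t=\varphi(t\mathcal A)$, with $\varphi(z)=z^\alpha e^{-z}$. By homogeneity we are free to choose $\delta$. Take $0<u<v$ with $4\delta:=|\varphi(u)-\varphi(v)|>0$. Since $|\varphi(uz)-\varphi(vz)|\le C\min\{z,1/z\}^c$, there is $K>v/u$ such that $\sum_{j\in\mathbb Z\setminus\{0\}}|\varphi(uK^j)-\varphi(vK^j)|\le\delta$. Fix $N\ge1$ and $\chi\in C_c^\infty(\R^n)$ equal to $1$ on the unit ball, and set
$$\mu_j=RK^j,\qquad f_j(x)=\chi(x)e^{i\sqrt{2\mu_j}\,x_1},\qquad f=\sum_{j=1}^Nf_j.$$
We have $\|(\mathcal A/\mu_j-1)f_j\|_{L^2(\gamma_{-1})}=O(R^{-1/2})$. By the spectral theorem, $\varphi(s\mathcal A/\mu_j)f_j-\varphi(s)f_j\to0$ in $L^2(\gamma_{-1})$ as $R\to\infty$, for each $s>0$. Hence, for large $R$ and on at least half of the unit ball, $\varphi(t\mathcal A)f$ has an increment larger than $\delta$ in modulus across each of the $N$ disjoint intervals $[u/\mu_j,v/\mu_j]$. On that set $V_\rho\ge\delta\Lambda(\cdot,\delta)^{1/\rho}\ge\delta N^{1/\rho}$.

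By the Riemann--Lebesgue lemma, $\|f\|_{L^2(\gamma_{-1})}\le C\sqrt N$ for large $R$, and $f$ is supported in a fixed compact set. With $\lambda=\delta N^{1/\rho}/2$, \eqref{main} would give $1\le CN^{1/2-1/\rho}$, which is false for large $N$.\qed

\section{Proof of Theorem \ref{C}}

\subsection{An auxiliary result}
In this section $A=L^{1/2}$ and norms refer to $\mu$. The next statement is a version of the obstacle decomposition of \cite{OSS}. That decomposition was extended to symmetric sub-Markovian generators by Chen, Jiang, Li and Li; see \cite{Ou} and \cite{BS} for accounts and further applications. We include a proof of the form that we need, based on the Chacon--Ornstein filling scheme.

\begin{prop}\label{dec}
Let $0\le f\in L^1\cap L^2$ and $\lambda>0$. Then $f=g+h+Au$, where $h\in\ker L$, $0\le u\in\operatorname{Dom}(A)$ and
$$\|g\|_2^2\le9\lambda\|f\|_1,\qquad\mu\{u>0\}\le\|f\|_1/\lambda,\qquad-Au\le\lambda\ \text{ a.e. on }\{u=0\}.$$
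\end{prop}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\ker L$. By the spectral theorem we can fix $\epsilon>0$ such that $A_\epsilon=A+\epsilon$ satisfies $\|\epsilon A_\epsilon^{-1}(I-\Pi)f\|_2^2\le\lambda\|f\|_1$. For $\eta>0$ the operator $R_\eta=(I+\eta A_\epsilon)^{-1}$ is a strict contraction on $L^2$. By subordination it is also a positivity preserving contraction on $L^1$. So the iterates
$$v_0=0,\qquad v_{k+1}=R_\eta\big(f+(v_k-\lambda)_+\big)$$
belong to $L^1\cap L^2$, increase, and converge in $L^2$ to a fixed point $v$. From $\int v_k\le\int v_{k+1}\le\|f\|_1+\int(v_k-\lambda)_+$ we get $\int\min\{v_k,\lambda\}\le\|f\|_1$. Thus $g_\eta=\min\{v,\lambda\}$ satisfies
$$0\le g_\eta\le\lambda,\qquad\|g_\eta\|_1\le\|f\|_1,\qquad A_\epsilon^{-1}(f-g_\eta)=\eta v\ge0.$$
Along some sequence $\eta\to0$, $g_\eta$ converges weakly in $L^2$ to a function $g_0$. We have $0\le g_0\le\lambda$, $\|g_0\|_1\le\|f\|_1$ and $u:=A_\epsilon^{-1}(f-g_0)\ge0$.

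Let $\mu(F)<\infty$ and $\psi=g_0+(\lambda-g_0)\chi_F$. Where $v\ge\lambda$ we have $\psi-g_\eta\le0$, and elsewhere $\eta v\le\eta\lambda$. Hence
$$\langle A_\epsilon^{-1}(f-g_\eta),\psi-g_\eta\rangle\le\eta\lambda\|\psi\|_1.$$
The left-hand side is a continuous convex function of $g_\eta$, so it is weakly lower semicontinuous. In the limit we get $\int_Fu(\lambda-g_0)\,d\mu\le0$. It follows that $g_0=\lambda$ on $\{u>0\}$, which gives the bound for the measure of this set.

Finally, $f=g_0+\epsilon u+Au$, so that $-Au=g_0-f\le\lambda$ on $\{u=0\}$. We take $h=\epsilon\Pi u$ and $g=g_0+\epsilon(I-\Pi)u$. Then $\|g\|_2\le2\|g_0\|_2+\|\epsilon A_\epsilon^{-1}(I-\Pi)f\|_2\le3(\lambda\|f\|_1)^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Our family is $L_t=\varphi(t^{1/\theta}L)$, where $\varphi(z)=z^{\theta\alpha}e^{-z^\theta}$. We start from
\begin{equation}\label{L2}
\|\V(\{L_t\})(g)\|_2\le C\|g\|_2,\qquad\V\in\mathscr V_\alpha,
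\end{equation}
where $C$ depends only on $\alpha$ and $\rho$. For $\alpha>0$ this follows from Lemma \ref{real}(i) and the spectral theorem. For $\alpha=0$ and $\V=S_V$ we use instead $S_V(F)^2\le\int_0^\infty t|F'(t)|^2dt$. In the remaining cases \eqref{L2} is the known $L^2$ inequality for the symmetric diffusion semigroup $\{e^{-tL^\theta}\}$; see \cite{JR} for $V_\rho$ and $\mathcal O$, and \cite{MSZ} for $J_\delta$. These inequalities are transferred from martingales by Rota's dilation theorem, so their constants do not depend on the semigroup, on $\{t_j\}$ or on $\delta$.

Fix $\pi/2<\vartheta<\min\{\pi,\pi/(2\theta)\}$, which is possible because $\theta<1$. Let $\mathcal C$ be the boundary of the sector $|\arg z|<\vartheta$, oriented upwards. On this sector $\varphi$ is bounded and decays rapidly at infinity. For $\beta\in\{0,\frac12\}$ and $s>0$ we define
$$K_\beta(s)=\frac1{2\pi i}\int_{\mathcal C}e^\zeta\zeta^\beta\varphi(\zeta/s)\,d\zeta=\frac{s^{1+\beta}}{2\pi i}\int_{\mathcal C}e^{s\zeta}\zeta^\beta\varphi(\zeta)\,d\zeta.$$
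These expressions show that $|K_\beta(s)|\le C\min\{1,s^{1+\beta}\}$. Also $|K_0(s)|\le Cs^{-c}$, because $\int_{\mathcal C}e^\zeta d\zeta=0$ and $|\varphi(\zeta)-\varphi(0)|\le C|\zeta|^c$. So $K_\beta(s)s^{-1-\beta}$ is integrable. Fubini's theorem, Cauchy's formula and a dilation give, for $z>0$ and then by continuity for $z=0$,
\begin{equation}\label{lap}
z^\beta\varphi(rz)=\int_0^\infty K_\beta(s/r)\,e^{-sz}\frac{ds}{s^{1+\beta}},\qquad r>0.
\end{equation}
The case $\beta=0$ shows that $L_t$ extends to a bounded operator on $L^1$. For $\beta=\frac12$ we shall use that
\begin{equation}\label{BV}
V_1(K_{1/2})\le\frac1{2\pi}\int_{\mathcal C}|e^\zeta||\zeta|^{1/2}|d\zeta|\int_0^\infty|\varphi'(re^{i\vartheta})|\,dr<\infty.
\end{equation}

Let $0\le f\in L^1\cap L^2$, and write $f=g+h+Au$ as in Proposition \ref{dec}. The function $L_th=\varphi(0)h$ does not depend on $t$, so it can be ignored. The operators $L_tA$ are not local, but the positivity of $u$ makes up for this. By the spectral theorem,
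$$2\sqrt\pi\,Au=\lim_{\epsilon\to0}\int_\epsilon^\infty(u-e^{-sL}u)\frac{ds}{s^{3/2}}\qquad\text{in }L^2.$$
Since $e^{-sL}u\ge0$, monotone convergence gives
$$\int_0^\infty e^{-sL}u\,\frac{ds}{s^{3/2}}=-2\sqrt\pi\,Au\le2\sqrt\pi\lambda\qquad\text{a.e. on }\{u=0\}.$$
On the other hand, \eqref{lap} says that
$$L_tAu=\int_0^\infty K_{1/2}(st^{-1/\theta})\,e^{-sL}u\,\frac{ds}{s^{3/2}}.$$
For every $s$, the function $t\mapsto K_{1/2}(st^{-1/\theta})$ has total variation $V_1(K_{1/2})$. By \eqref{BV},
$$V_1(\{L_t\})(Au)\le2\sqrt\pi\,V_1(K_{1/2})\,\lambda=:C_1\lambda\qquad\text{a.e. on }\{u=0\},$$
where $C_1$ depends only on $\theta$ and $\alpha$. From \eqref{sub}, \eqref{L2} and Proposition \ref{dec} we conclude that
$$\mu\{\V(\{L_t\})(f)>2(1+C_1)\lambda\}\le\mu\{u>0\}+\mu\{\V'(\{L_t\})(g)>\lambda\}\le\frac C\lambda\|f\|_1.$$

A complex function in $L^1\cap L^2$ is a combination of four nonnegative ones, and we apply \eqref{sub} again. If $f\in L^1$, we choose $f_k\in L^1\cap L^2$ such that $f_k\to f$ in $L^1$ and $L_tf_k\to L_tf$ almost everywhere for every rational $t>0$. Then $\V(\{L_t\})(f)\le\liminf_k\V(\{L_t\})(f_k)$, and Fatou's lemma finishes the proof.\qed

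\end{document}
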